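\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,bm}
\usepackage{algorithm}
\usepackage{algorithmic}
\usepackage{cite}

\newtheorem{thm}{\textbf{Theorem}}
\newtheorem{rmk}{\textbf{Remark}}
\newtheorem{lma}{\textbf{Lemma}}
\newtheorem{defi}{\textbf{Definition}}
\newtheorem{prop}{\textbf{Proposition}}
\newtheorem{corol}{\textbf{Corollary}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title{Tracking Fluid Policies in a Crossbar Switch Requires Polynomial Lag}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Schedulers for input-queued switches are often designed in a fluid model and then converted into packet schedules. The price of the conversion is the lag, i.e., the number of packets by which a queue falls behind its fluid service. On a single link, a scheduler that knows the fluid policy in advance can keep every lag below one packet. For an $N\times N$ crossbar without speedup, a bound of $(N+1)^{2}/4$ has been known since 2004, but it has remained open whether a constant or polylogarithmic lag per queue is always achievable. In this paper, we show that it is not. We construct a periodic fluid policy under which every packet schedule, even one computed offline, lets some queue lag by $\Omega(N^{1/8}/\log^{1/4}N)$ packets. We also propose a randomized online scheduler, the \emph{hub-based halving} (HBH) algorithm, which tracks any fixed fluid policy for $T$ time slots with lag $O(N^{1/3}\log^{2/3}(NT))$. This is below the square-root bound given by general vector balancing. Finally, when the lag is measured against the number of ports that the fluid policy couples within a time slot, our bounds agree up to the square root of a logarithm.
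\end{abstract}

\begin{IEEEkeywords}
Input-queued switch, fluid policy, tracking, service lag, chairman assignment, prefix discrepancy, lower bound.
\end{IEEEkeywords}

\section{Introduction}
\IEEEPARstart{R}{ATE} guarantees in packet networks are most easily designed in a fluid model, where a link may divide each time slot among many flows. A real link sends whole packets, so a second step is needed to turn the fluid policy into a packet schedule that stays close to it. For a single link, this approach has been very successful: generalized processor sharing, for example, can be followed to within one packet \cite{Parekh93}.

In an input-queued crossbar switch, the conversion is harder because inputs and outputs are constrained at the same time. A fluid policy is now a sequence of doubly substochastic matrices, while a packet schedule is a sequence of matchings. For any single deadline, the cumulative fluid service can be realized to within one packet per queue, by the integrality of bipartite matching. A schedule, however, must be accurate at all times, and a packet that has been sent cannot be taken back. In this paper, we show that this requirement raises the unavoidable error from one packet to a power of the switch size.

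\subsection{Related Works and Motivations}
For one link shared by $N$ queues, tracking is the chairman assignment problem. Tijdeman proved that an offline schedule can keep every error below one \cite{Tijdeman80}. For deterministic online schedules, the optimal error is of order $\log N$ \cite{Copper11}. Related roundings of the partial row and column sums of a single matrix also have constant error \cite{Doerr06}.

Tracking in switches was studied by Tabatabaee, Georgiadis and Tassiulas \cite{Tabata01}, who showed that a $2\times2$ switch can follow every fluid policy to within one packet. Such exact tracking can fail in larger switches \cite{Bonuc01}, which raises the question of how large the error must be. For constant rates, the Birkhoff--von Neumann scheduler has lag $O(N^{2})$ \cite{Chang00}. The work closest to ours is that of Rosenblum \emph{et al.} \cite{Rosen04,Rosen06}. For arbitrary time-varying rates and no speedup, they gave an online algorithm with at most $(N+1)^{2}/4$ packets of backlog per port, and a lower bound of order $N$ per port for online algorithms. Emulation of a fluid policy is also a main step in the heavy-traffic analysis of Shah, Walton and Zhong \cite{Shah14}.

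A port holds $N$ queues, so a lower bound of order $N$ per port is compatible with every queue being less than one packet behind. To our knowledge, no lower bound on the lag of a single queue that grows faster than $\log N$ was known, even for online algorithms. On the other side, prefix vector balancing \cite{Banas12,Alweiss21,Kulkarni24}, combined with bit-by-bit rounding \cite{Lovasz86}, gives lag $O(\sqrt{N\log(NT)})$ over $T$ slots. It was therefore unclear whether a switch behaves like a single link, with at most polylogarithmic lag, or whether its lag is polynomial in $N$.

\subsection{Contributions}
We settle this question and improve both bounds.
\begin{itemize}
\item For every large $N$, there is a periodic fluid policy that forces lag $\Omega(N^{1/8}/\log^{1/4}N)$ within $N^{4}$ slots (Theorem \ref{thm:lower}). The bound holds for all schedules, including those that know the future and serve queues ahead of the fluid.
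\item The randomized online HBH algorithm has lag $O(N^{1/3}\log^{2/3}(NT))$ with high probability on every fixed fluid policy, and it never runs ahead of the fluid (Theorem \ref{thm:upper}).
\item If the connected components of the fluid policy in each slot have at most $s$ ports, the worst-case lag is of order $\sqrt{s}$ in large switches, up to a factor $\sqrt{\log(NT)}$ (Corollary \ref{cor:comp}).
\end{itemize}
We do not determine the exact exponent of $N$. For horizons that are polynomial in $N$ and at least $N^{4}$, it lies between $1/8$ and $1/3$.

Sections II and III describe the model and the problem. Section IV proves the lower bound. The HBH algorithm is developed in Section V and analyzed in Section VI, and Section VII closes the paper.

\section{System Model}
Consider a crossbar switch with $N$ inputs and $N$ outputs, which operates in slots $t=1,\dots,T$ with $T\geq2$. Packets going from input $i$ to output $j$ wait in the \emph{virtual output queue} (VOQ) $(i,j)$.

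A \emph{fluid policy} is a sequence $F=(F^{1},\dots,F^{T})$ of nonnegative $N\times N$ matrices whose row and column sums are at most one. A \emph{packet schedule} is a sequence $P=(P^{1},\dots,P^{T})$ of such matrices with entries in $\{0,1\}$. Thus one matching is served per slot, i.e., there is no speedup. The amounts by which the VOQs are behind the fluid evolve as
\begin{equation}
Q^{0}=0,\qquad Q^{t}=Q^{t-1}+F^{t}-P^{t}.
\label{eq:dyn}
\end{equation}
A schedule is \emph{non-leading} if $Q^{t}\geq0$ for all $t$. It is \emph{online} if $P^{t}$ depends only on $F^{1},\dots,F^{t}$, on $N$ and $T$, and on internal randomness. For randomized schedules, $F$ is fixed in advance and does not depend on that randomness.

We write $\|X\|_{\infty}$ for the largest absolute entry of a matrix $X$, and $\bm{1}$ for the all-ones vector. For a permutation matrix $\Pi$, the output matched to input $i$ is $\Pi(i)$. The main symbols are collected in Table \ref{tab:not}.

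\begin{table}[ht]
\centering
\caption{Main Symbols}
\label{tab:not}
\begin{tabular}{ll}
\hline
\textbf{Symbol} & \textbf{Meaning}\\
\hline
$N$, $T$ & Switch size, number of slots\\
$F^{t}$, $P^{t}$ & Fluid service and packet service in slot $t$\\
$Q^{t}$ & Cumulative fluid service minus packet service\\
$L^{*}(N,T)$ & Optimal worst-case lag\\
$R$ & Number of layers, and of directions\\
$m$, $n$ & Numbers of designated paths and of vertices\\
$K$, $W$ & Number of groups, number of paths per group\\
$A$, $\bm{f}$ & Vertex--path incidence matrix, path rates\\
$h$, $r$, $b$ & Number of hubs, run length bound, reserve level\\
\hline
\end{tabular}
\end{table}

\section{Problem Formulation}
This section defines the performance metric and explains where the difficulty lies.

\subsection{The Lag Minimization Problem}
The \emph{lag} of $P$ with respect to $F$ is
\begin{equation}
L(F,P)\triangleq\max_{0\leq t\leq T}\ \max_{i,j}\ Q^{t}_{ij}.
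\end{equation}
We study its optimal worst-case value
\begin{equation}
L^{*}(N,T)\triangleq\sup_{F}\ \min_{P}\ L(F,P).
\end{equation}
The minimum is over all packet schedules, and running ahead of the fluid is not penalized. A lower bound on $L^{*}$ therefore also applies to online schedules, to non-leading schedules, and to the two-sided error $\max_{t}\|Q^{t}\|_{\infty}$. Our upper bounds will be attained by schedules that are both online and non-leading.

\subsection{Problem Analysis}
Suppose that $F^{t}$ is a mixture of two matchings that differ on one long alternating cycle. If the scheduler had to pick one of the two, it would face a vector balancing problem with long vectors, and a large error would be easy to force. But the scheduler may pick any matching. In particular, it may splice together pieces of cycles from different slots, and pay back the resulting errors later.

A lower bound must show that splicing cannot help enough. We will route every cycle through a \emph{gate}, which carries fluid during only one interval of each period. While a gate carries no fluid, a schedule with small lag can use it only a few times. The geometry of the cycles will ensure that every spliced cycle passes through such a gate. Since each gate is shared by many cycles, too few splices are available to repair the rounding errors.

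The upper bound exploits splicing instead. It cuts long cycles into short pieces at a few random ports, and it absorbs the conflicts at these ports with a preloaded reserve.

\section{A Polynomial Lower Bound on the Lag}
We first build a layered graph with many overlapping paths. We then choose path rates that cannot be rounded accurately, and finally embed the graph in a switch.

\subsection{The Layered Graph}
The graph is a variant of those used in lower bounds for shortcut sets \cite{Hesse03,Bodwin23,Vass24}. The use of randomly chosen step vectors in each layer, with paths that are allowed to overlap, is due to Bodwin and Hoppenworth \cite{Bodwin23}. We need path uniqueness between whole groups of endpoints, so we prove all the required properties.

Fix an integer $R\geq2$, and let $H\triangleq1+\ln R$ and $W\triangleq\lceil3RH\rceil$. Both \emph{layers} $\ell$ and \emph{directions} $a$ range over $\{0,\dots,R-1\}$. Consider sets $\Theta_{1},\dots,\Theta_{R-1}\subseteq\{1,\dots,R-1\}$. An ordered quadruple $(a,a',\ell,\ell')$ is \emph{unseparated} if there is no pair $(j,u)$ with $u\in\Theta_{j}$ and
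\begin{equation}
\begin{split}
\min\{\ell,\ell'\}&<j\leq\max\{\ell,\ell'\},\\
\min\{a,a'\}&<u\leq\max\{a,a'\}.
\end{split}
\label{eq:sep}
\end{equation}

\begin{lma}
The sets $\Theta_{j}$ can be chosen so that $\sum_{j}|\Theta_{j}|\leq W$ and at most $18R^{3}$ quadruples are unseparated.
\label{lma:thresh}
\end{lma}
\begin{IEEEproof}
Put each $u$ in each $\Theta_{j}$ independently with probability $H/R\leq1$. The expectation of $\sum_{j}|\Theta_{j}|$ is at most $RH$.

At most $2R^{3}$ quadruples have $a=a'$ or $\ell=\ell'$. For $\alpha,\beta\geq1$, at most $4R^{2}$ quadruples have $|a-a'|=\alpha$ and $|\ell-\ell'|=\beta$, and each is unseparated with probability at most $e^{-\alpha\beta H/R}$. Since $\sum_{\beta\geq1}e^{-\beta x}\leq1/x$ for $x>0$, the expected number of unseparated quadruples is at most
\begin{equation}
2R^{3}+4R^{2}\sum_{\alpha=1}^{R-1}\frac{R}{\alpha H}\leq6R^{3}.
\end{equation}
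By Markov's inequality, each of the two requirements fails with probability at most $1/3$.
\end{IEEEproof}

Fix such sets, and define the step vectors
\begin{equation}
g_{j}(a)\triangleq\sum_{u\in\Theta_{j},\,u\leq a}(1,\,2u-1)\in\mathbb{Z}^{2}.
\end{equation}
The directed graph $\mathcal{G}$ has $R$ layers, each a copy of the grid
\begin{equation}
\{0,\dots,2W-1\}\times\{0,\dots,5RW-1\}.
\end{equation}
There is an arc from point $z$ of layer $j-1$ to point $z'$ of layer $j$ whenever $z'-z=g_{j}(a)$ for some direction $a$.

\begin{defi}
For a direction $a$ and integers $0\leq c<RW$ and $0\leq x<W$, the \emph{designated path} $(a,c,x)$ starts at the point $(x,\,c+2ax)$ of layer $0$ and takes the steps $g_{1}(a),\dots,g_{R-1}(a)$. The $W$ paths with the same pair $\kappa=(a,c)$ form a \emph{group}. The sets of their first and last vertices are denoted by $\mathcal{S}_{\kappa}$ and $\mathcal{E}_{\kappa}$.
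\end{defi}

The starting coordinates are below $W$ and $3RW$, and the total displacements are at most $W$ and $2RW$, respectively. Hence every designated path stays in the grid. The numbers of groups, designated paths and vertices are
\begin{equation}
K=R^{2}W,\qquad m=KW,\qquad n=10m.
\label{eq:sizes}
\end{equation}
Let $A\in\{0,1\}^{n\times m}$ be the matrix with $A_{vp}=1$ exactly when vertex $v$ lies on designated path $p$.

\begin{prop}
The construction has the following properties.
\begin{enumerate}
\item Every directed path in $\mathcal{G}$ from $\mathcal{S}_{\kappa}$ to $\mathcal{E}_{\kappa}$ is a designated path of group $\kappa$.
\item At least $m/72$ eigenvalues of $A^{\top}A$, counted with multiplicity, are at least $R/2$.
\end{enumerate}
\label{prop:graph}
\end{prop}
\begin{IEEEproof}
The proof is in Appendix A.
\end{IEEEproof}

\subsection{Rates That Cannot Be Rounded}
Suppose that each designated path $p$ carries $f_{p}$ units of fluid and is used $k_{p}$ times by a schedule. The resulting errors at the vertices form the vector $A(\bm{f}-\bm{k})$. The next proposition gives rates for which the average absolute error is always of order at least $\sqrt{R}$. We need the average, and not only the maximum, because a few splices could repair a few large errors.

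\begin{prop}
There is an absolute constant $\gamma\in(0,1)$ with the following property. For every $R\geq2$, there is $\bm{f}\in[0,1]^{m}$ such that
\begin{equation}
\|A(\bm{f}-\bm{k})\|_{1}>\gamma m\sqrt{R}
\label{eq:rates}
\end{equation}
for all nonnegative integer vectors $\bm{k}$ with $\|\bm{k}\|_{1}\leq m$.
\label{prop:rates}
\end{prop}
\begin{IEEEproof}
The proof is in Appendix B.
\end{IEEEproof}

\subsection{The Fluid Policy}
For each group $\kappa$, add to $\mathcal{G}$ a new vertex, the \emph{gate} $\kappa$, with arcs from $\kappa$ to all of $\mathcal{S}_{\kappa}$ and from all of $\mathcal{E}_{\kappa}$ to $\kappa$. Call the resulting graph $\mathcal{G}'$. Each designated path forms a directed cycle with the gate of its group.

Next, split every vertex $v$ of $\mathcal{G}'$ into two nodes $v^{-}$ and $v^{+}$ joined by the arc $(v^{-},v^{+})$, and replace every arc $(v,w)$ by $(v^{+},w^{-})$. Directed cycles of the split graph correspond to directed cycles of $\mathcal{G}'$. The number of nodes is
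\begin{equation}
N_{0}(R)\triangleq2(n+K)=\Theta(R^{4}\log^{2}R).
\label{eq:N0}
\end{equation}
For $N\geq N_{0}(R)$, add isolated nodes until there are $N$ nodes, and index both the inputs and the outputs of the switch by the nodes.

For a designated path $p$, let $C_{p}$ be the permutation matrix that maps each node on the split cycle of $p$ to its successor and fixes all other nodes. The fluid policy has period $m$, with one slot for each designated path. The slots of each group are consecutive, and during these slots the gate of the group is called \emph{active}. In the slot of $p$, the fluid service is the doubly stochastic matrix
\begin{equation}
F^{t}=(1-f_{p})I+f_{p}C_{p},
\label{eq:fluid}
\end{equation}
with $\bm{f}$ taken from Proposition \ref{prop:rates}.

A VOQ $(i,j)$ is \emph{regular} if $i=j$ or $(i,j)$ is an arc of the split graph. Only regular VOQs receive fluid. For a vertex $v$ of $\mathcal{G}'$, let $q_{v}^{t}$ be the entry $(v^{-},v^{+})$ of $Q^{t}$. The following lemma shows that a schedule with small lag cannot run far ahead on these entries, and that it must eventually respect the graph for a whole period.

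\begin{lma}
Let $T\geq N^{4}$, and let $P$ be a schedule of permutation matrices with $L(F,P)\leq\theta<N$. Then $|q_{v}^{t}|\leq\theta$ for all $v$ and $t$, and there is a complete period in which $P$ serves only regular VOQs.
\label{lma:clean}
\end{lma}
\begin{IEEEproof}
Every row of $Q^{t}$ sums to zero. The entry of an irregular VOQ is minus the number of times it has been served.

Row $v^{-}$ has just two regular entries, namely $(v^{-},v^{+})$ and $(v^{-},v^{-})$. Both are at most $\theta$, and the other entries of the row are nonpositive. Hence $-\theta\leq q_{v}^{t}\leq\theta$.

In every row of $Q^{T}$, the regular entries sum to at most $N\theta$. Irregular VOQs are therefore served at most $N^{2}\theta<N^{3}$ times in total. Since $m\leq N$, there are at least $N^{3}$ complete periods, and one of them contains no such service.
\end{IEEEproof}

We can now prove the main result of the paper.

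\begin{thm}
Let $R\geq2$, $N\geq N_{0}(R)$ and $T\geq N^{4}$. Under the fluid policy (\ref{eq:fluid}), every packet schedule has lag greater than $\gamma\sqrt{R}/23$. Consequently, there is an absolute constant $c_{0}>0$ such that
\begin{equation}
L^{*}(N,T)\geq c_{0}\,\frac{N^{1/8}}{(\ln N)^{1/4}}
\label{eq:lower}
\end{equation}
for all sufficiently large $N$ and all $T\geq N^{4}$.
\label{thm:lower}
\end{thm}
\begin{IEEEproof}
Put $\theta=\gamma\sqrt{R}/23<N$, and suppose that $L(F,P)\leq\theta$. Completing each $P^{t}$ to a permutation matrix does not increase the lag, so we may assume that Lemma \ref{lma:clean} applies. Consider only the period that it provides.

In each slot of this period, the nontrivial cycles of $P^{t}$ correspond to vertex-disjoint directed cycles of $\mathcal{G}'$. These cycles visit a vertex $v$ exactly when VOQ $(v^{-},v^{+})$ is served. Since $\mathcal{G}$ is acyclic, every cycle contains a gate. Deleting the gates breaks the cycles into paths from layer $0$ to layer $R-1$, which we call \emph{traversals}. A traversal is \emph{proper} if the gate before it and the gate after it are both the active gate. Otherwise it is \emph{stray}.

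By Proposition \ref{prop:graph}, a proper traversal is a designated path. Let $k_{p}$ be the number of proper traversals in the period that are equal to $p$. The active gate is visited at most once per slot, so $\|\bm{k}\|_{1}\leq m$.

Next we count stray traversals. Within the period, a gate $\kappa$ is inactive during at most two intervals. During each of them, VOQ $(\kappa^{-},\kappa^{+})$ receives no fluid, so every visit to $\kappa$ lowers $q_{\kappa}^{t}$ by one and nothing raises it. As $|q_{\kappa}^{t}|\leq\theta$, there are at most $2\theta$ visits per interval. Every stray traversal is adjacent to a visit to an inactive gate, and every such visit is adjacent to at most two traversals. Hence there are at most $8\theta K$ stray traversals.

For a vertex $v$ of $\mathcal{G}$, let $y_{v}$ be the number of stray traversals through $v$. Each traversal has $R$ vertices and $W\geq3R$, so
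\begin{equation}
\|\bm{y}\|_{1}\leq8\theta KR\leq3\theta KW=3\theta m.
\end{equation}
Over the period, $q_{v}^{t}$ changes by $(A\bm{f}-A\bm{k}-\bm{y})_{v}$, and this change has absolute value at most $2\theta$. Therefore
\begin{equation}
\|A(\bm{f}-\bm{k})\|_{1}\leq2\theta n+3\theta m=23\theta m=\gamma m\sqrt{R},
\end{equation}
which contradicts (\ref{eq:rates}).

For (\ref{eq:lower}), take the largest $R$ with $N_{0}(R)\leq N$. By (\ref{eq:N0}), it satisfies $R=\Theta(N^{1/4}/\sqrt{\ln N})$.
\end{IEEEproof}

\begin{rmk}
The schedule of \cite{Rosen04,Rosen06} has lag at most $(N+1)^{2}/4$ for every horizon. Together with Theorem \ref{thm:lower}, this gives $L^{*}(N,T)=N^{\Theta(1)}$ uniformly over $T\geq N^{4}$. The statement concerns the order of growth: our proof gives a very small $c_{0}$, which we have not tried to optimize.
\end{rmk}

\section{Online Packet Scheduling: The HBH Algorithm}
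We now turn to the upper bound. We first treat the special case in which the fluid service is the average of two given permutation matrices, and then reduce the general case to it. Throughout, $M\triangleq2N$.

\subsection{The Halving Problem}
In the \emph{halving problem}, pairs $(\Pi^{\tau},\tilde{\Pi}^{\tau})$ of $M\times M$ permutation matrices arrive in steps $\tau=1,\dots,U$. After each pair, we must output one permutation matrix $S^{\tau}$. With $\bar{\Pi}^{\tau}\triangleq(\Pi^{\tau}+\tilde{\Pi}^{\tau})/2$, the goal is to keep all partial sums of $S^{\tau}-\bar{\Pi}^{\tau}$ small. We will use a signing rule of Kulkarni, Reis and Rothvoss.

\begin{lma}[{\cite[Theorem 1]{Kulkarni24}}]
There is a randomized online rule that assigns signs $\epsilon_{i}\in\{-1,1\}$ to any fixed sequence of vectors $\bm{v}_{i}$ with $\|\bm{v}_{i}\|_{2}\leq1$, such that every prefix sum $\bm{Y}=\sum_{i\leq k}\epsilon_{i}\bm{v}_{i}$ and every unit vector $\bm{w}$ satisfy $\mathbb{E}\exp(\langle\bm{Y},\bm{w}\rangle^{2}/100)\leq2$.
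\label{lma:krr}
\end{lma}

By Markov's inequality, it follows that for every vector $\bm{w}$ and every $x>0$,
\begin{equation}
\mathbb{P}\left[|\langle\bm{Y},\bm{w}\rangle|>10\|\bm{w}\|_{2}\sqrt{x}\right]\leq2e^{-x}.
\label{eq:tail}
\end{equation}

Our procedure has three integer parameters $0\leq h\leq M$, $r\geq1$ and $b\geq0$. At the start, it picks a uniformly random set of $h$ inputs, called \emph{hubs}, which stays fixed in all steps.

\begin{defi}
In step $\tau$, let $\rho^{\tau}(i)$ be the input that $\tilde{\Pi}^{\tau}$ matches to the output $\Pi^{\tau}(i)$. Cut every cycle of the permutation $\rho^{\tau}$ just before each of its hubs. The resulting pieces are called \emph{runs}; a cycle without hubs is a single run. For a run $\sigma$, let $D_{\sigma}$ be the matrix that agrees with $\Pi^{\tau}-\tilde{\Pi}^{\tau}$ in the columns $\Pi^{\tau}(i)$, $i\in\sigma$, and is zero elsewhere.
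\end{defi}

The matrix $D_{\sigma}$ has at most $2|\sigma|$ nonzero entries, each equal to $\pm1$. With $\bm{e}_{i}$ denoting the $i$th unit vector, its row sums are
\begin{equation}
D_{\sigma}\bm{1}=\sum_{i\in\sigma}\left(\bm{e}_{i}-\bm{e}_{\rho^{\tau}(i)}\right).
\label{eq:tele}
\end{equation}
This sum telescopes. It is either zero or the difference of the unit vectors of two hubs. Thus, if $|\sigma|\leq r$, the vector
\begin{equation}
\bm{v}_{\sigma}\triangleq\left(\frac{D_{\sigma}}{2\sqrt{r}},\ \frac{D_{\sigma}\bm{1}}{2}\right)\in\mathbb{R}^{M^{2}+M}
\label{eq:vec}
\end{equation}
has Euclidean norm at most one. Given a sign $\epsilon_{\sigma}$ for each run, define the spliced matrix
\begin{equation}
Z^{\tau}\triangleq\bar{\Pi}^{\tau}+\frac{1}{2}\sum_{\sigma}\epsilon_{\sigma}D_{\sigma}.
\label{eq:splice}
\end{equation}

Each column of $Z^{\tau}$ is the corresponding column of $\Pi^{\tau}$ or of $\tilde{\Pi}^{\tau}$. Hence $Z^{\tau}$ is a zero-one matrix with unit column sums. It need not be a matching, since a hub may be used twice or not at all. We therefore deposit $Z^{\tau}$ in a virtual buffer and withdraw a perfect matching from it. The buffer starts with a reserve that is large enough to make every withdrawal possible. The steps are listed in Algorithm \ref{alg:half}.

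Sampling vertices to cut long paths goes back to \cite{Ullman91}. Extracting a matching from a sufficiently large backlog is the approach of \cite{Rosen04}, and offsetting a queue to rule out underflow is familiar from \cite{Huang11}. The point here is that conflicts occur only at the hubs, so the reserve can be of order $h$.

\begin{algorithm}[h]
\caption{The Halving Procedure}
\label{alg:half}
\begin{algorithmic}[1]
\STATE Pick $h$ hubs uniformly at random, and set $B^{0}=bI$.
\FOR{$\tau=1,\dots,U$}
\STATE Compute the runs. Abort if one has more than $r$ inputs.
\STATE Pass the vectors $\bm{v}_{\sigma}$, in a fixed order, to a single ongoing instance of the rule of Lemma \ref{lma:krr}, and form $Z^{\tau}$ by (\ref{eq:splice}).
\STATE Output a permutation matrix $S^{\tau}\leq B^{\tau-1}+Z^{\tau}$. Abort if there is none.
\STATE Set $B^{\tau}=B^{\tau-1}+Z^{\tau}-S^{\tau}$.
\ENDFOR
\end{algorithmic}
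\end{algorithm}

After an abort, the procedure outputs $\Pi^{\tau}$ in the current step and in all later steps.

\subsection{The HBH Algorithm}
The general case is handled by repeated halving, in the manner of \cite{Lovasz86}. First extend $F^{t}$ to the doubly stochastic $M\times M$ matrix
\begin{equation}
\hat{F}^{t}\triangleq
\begin{bmatrix}
F^{t}&\mathrm{diag}(\bm{1}-F^{t}\bm{1})\\
\mathrm{diag}(\bm{1}-(F^{t})^{\top}\bm{1})&(F^{t})^{\top}
\end{bmatrix}.
\label{eq:pad}
\end{equation}
Let $J\triangleq\lceil\log_{2}T\rceil$. By the integrality of network flows, each entry of $2^{J}\hat{F}^{t}$ can be rounded to its floor or ceiling so that all row and column sums remain $2^{J}$. By K\H{o}nig's theorem, the rounded matrix is a sum of $2^{J}$ permutation matrices. Algorithm \ref{alg:hbh} reduces these to one.

\begin{algorithm}[h]
\caption{The HBH Algorithm}
\label{alg:hbh}
\begin{algorithmic}[1]
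\STATE Start $J$ independent copies of Algorithm \ref{alg:half}, called stages $J,\dots,1$. Each keeps its state from slot to slot.
\FOR{$t=1,\dots,T$}
\STATE Round $2^{J}\hat{F}^{t}$ and split it into $2^{J}$ permutation matrices.
\STATE For $j=J,\dots,1$, pass the current $2^{j}$ matrices in pairs to stage $j$, and replace them by its $2^{j-1}$ outputs.
\STATE Let $O^{t}$ be the upper left $N\times N$ block of the last matrix.
\STATE Serve the VOQs whose entry is one in $O^{t}$ and at least one in $Q^{t-1}+F^{t}$.
\ENDFOR
\end{algorithmic}
\end{algorithm}

\section{Performance Analysis}
We begin with the halving procedure, and show that it rarely aborts and has a small error. The guarantee for the HBH algorithm then follows by summing over the stages.

\begin{prop}
Fix the input of Algorithm \ref{alg:half}. Let $\lambda\geq1$ and $b\geq10\sqrt{h(h+\lambda)}$. Assume that either $hr\geq M\lambda$, or every cycle of every $\rho^{\tau}$ has at most $r$ inputs. Then, with probability at least $1-5UM^{2}e^{-\lambda}$, the procedure does not abort and
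\begin{equation}
\Big\|\sum_{\tau\leq k}\left(S^{\tau}-\bar{\Pi}^{\tau}\right)\Big\|_{\infty}\leq E\triangleq10\sqrt{r\lambda}+b
\label{eq:half}
\end{equation}
for all $k\leq U$.
\label{prop:half}
\end{prop}
\begin{IEEEproof}
The proof is in Appendix C.
\end{IEEEproof}

From now on, fix a failure probability $\delta\in(0,1)$ and set
\begin{equation}
\lambda\triangleq\ln\left(20N^{2}T^{3}/\delta\right).
\end{equation}

\begin{lma}
The HBH algorithm is online and non-leading. If every stage meets the assumptions of Proposition \ref{prop:half}, then $L(F,P)\leq4E+3$ with probability at least $1-\delta$.
\label{lma:cascade}
\end{lma}
\begin{IEEEproof}
The first statement is immediate from Algorithm \ref{alg:hbh}.

The input of stage $j$ is determined by $F$ and by the randomness of stages $J,\dots,j+1$. After conditioning on that randomness, Proposition \ref{prop:half} applies with $U=2^{j-1}T\leq T^{2}$. Since $J\leq T$, all stages satisfy (\ref{eq:half}) except with probability at most $5T^{3}M^{2}e^{-\lambda}=\delta$. Assume that they do.

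Let $X_{j}^{t}$ be $2^{-j}$ times the sum of the matrices that enter stage $j$ in slots $1,\dots,t$. Let $X_{0}^{t}$ be the sum of the outputs of stage $1$ in these slots. By (\ref{eq:half}), we have $\|X_{j}^{t}-X_{j-1}^{t}\|_{\infty}\leq2^{1-j}E$. The initial rounding contributes an error of at most $T2^{-J}\leq1$. Hence, for all $t$,
\begin{equation}
\Big\|\sum_{t'\leq t}\big(F^{t'}-O^{t'}\big)\Big\|_{\infty}\leq2E+1.
\label{eq:offer}
\end{equation}

Fix a VOQ and a slot $t$. Let $t_{0}\leq t$ be the last slot in which $O^{t_{0}}$ offered this VOQ a service that was not used, and let $t_{0}=0$ if there is no such slot. The entry of the VOQ in $Q^{t_{0}}$ is below one. All its offers in slots $t_{0}+1,\dots,t$ were used. By (\ref{eq:offer}) at $t_{0}$ and at $t$, its entry in $Q^{t}$ is at most $1+2(2E+1)$.
\end{IEEEproof}

It remains to choose the parameters. More hubs give shorter runs but need a larger reserve, and the two effects balance when $h$ is about $N^{1/3}$.

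\begin{thm}
There are parameters $h$, $r$ and $b$, depending only on $N$, $T$ and $\delta$, such that for every fluid policy $F$, the HBH algorithm satisfies
\begin{equation}
L(F,P)=O\left(N^{1/3}\ln^{2/3}(NT/\delta)\right)
\end{equation}
with probability at least $1-\delta$. In particular, $L^{*}(N,T)=O(N^{1/3}\ln^{2/3}(NT))$.
\label{thm:upper}
\end{thm}
\begin{IEEEproof}
If $\lambda\leq M$, take
\begin{equation}
h=\lceil M^{1/3}\lambda^{2/3}\rceil,\quad r=\lceil M\lambda/h\rceil,\quad b=15h.
\end{equation}
Then $\lambda\leq h\leq M$ and $hr\geq M\lambda$, so the assumptions of Proposition \ref{prop:half} hold. Moreover, $r\lambda\leq2M\lambda^{2}/h\leq2h^{2}$, which gives $E\leq30h$.

If $\lambda>M$, take $h=b=0$ and $r=M$. The assumptions hold again, and $E=10\sqrt{M\lambda}\leq10M^{1/3}\lambda^{2/3}$.

In both cases, Lemma \ref{lma:cascade} gives the first claim. The second follows with $\delta=1/2$.
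\end{IEEEproof}

\begin{rmk}
We make no claim about the running time of the rule in Lemma \ref{lma:krr}. All other steps take time polynomial in $N$ and $T$. Also, unlike the bound of \cite{Rosen04,Rosen06}, Theorem \ref{thm:upper} depends on the horizon, and it does not cover fluid policies that react to the scheduler's random choices.
\end{rmk}

The two constructions nearly meet when the size of the problem is measured differently. Call a fluid policy \emph{$s$-local} if, in every slot, each connected component of the bipartite graph of positive entries of $F^{t}$ has at most $s$ ports, inputs and outputs counted together.

\begin{corol}
Let $s\geq12$. Every $s$-local fluid policy can be tracked online with lag $O(\sqrt{s\ln(NT/\delta)})$, with probability at least $1-\delta$. Conversely, if $N\geq N_{0}(\lfloor s/4\rfloor-1)$ and $T\geq N^{4}$, some $s$-local fluid policy forces every schedule to have lag $\Omega(\sqrt{s})$.
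\label{cor:comp}
\end{corol}
\begin{IEEEproof}
For the upper bound, take $h=b=0$ and $r=s$. By (\ref{eq:pad}), each component of the support of $\hat{F}^{t}$ has at most $s$ inputs. Without hubs, $Z^{\tau}$ is a permutation matrix and $S^{\tau}=Z^{\tau}$. By induction over the stages, all matrices handled in slot $t$ therefore lie in the support of $\hat{F}^{t}$. Every cycle of every $\rho^{\tau}$ then has at most $s$ inputs, and Lemma \ref{lma:cascade} applies with $E=10\sqrt{s\lambda}$.

For the lower bound, the policy (\ref{eq:fluid}) is $4(R+1)$-local, since $C_{p}$ moves $2(R+1)$ nodes. Apply Theorem \ref{thm:lower} with $R=\lfloor s/4\rfloor-1$.
\end{IEEEproof}

\section{Conclusions}
We showed that a crossbar switch without speedup cannot track every fluid policy with constant or polylogarithmic lag per queue. A lag of order $N^{1/8}/\log^{1/4}N$ is unavoidable even for a periodic policy that is known in advance, so the obstacle comes from the matching constraints and not from a lack of information. We also gave a randomized online scheduler with lag of order $N^{1/3}$, up to logarithmic factors in the switch size and the horizon. The exact exponent remains open, as does the question of whether a deterministic online scheduler can attain the cube-root bound over an unbounded horizon.

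\appendices
\section{Proof of Proposition \ref{prop:graph}}
\emph{Part 1).} Let $\kappa=(a,c)$, and define the linear function $\phi(x,y)\triangleq y-2ax$. We have $\phi(1,2u-1)=2u-1-2a$, which is negative for $u\leq a$ and positive for $u>a$. Hence, for every direction $a'$,
\begin{equation}
\phi(g_{j}(a'))\geq\phi(g_{j}(a)),
\label{eq:convex}
\end{equation}
with equality only if $g_{j}(a')=g_{j}(a)$.

The function $\phi$ equals $c$ on $\mathcal{S}_{\kappa}$ and $c+\sum_{j}\phi(g_{j}(a))$ on $\mathcal{E}_{\kappa}$. A path from $\mathcal{S}_{\kappa}$ to $\mathcal{E}_{\kappa}$ must therefore attain equality in (\ref{eq:convex}) at every step. Its steps are then $g_{1}(a),\dots,g_{R-1}(a)$, so it is a designated path of group $\kappa$.

\emph{Part 2).} We compare the first two moments of the spectrum. This is the method of the trace bound \cite{Chazelle01}, which was applied to systems of unique shortest paths in \cite{Bodwin24}.

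Let $\Gamma=A^{\top}A$. Every designated path has $R$ vertices, so $\tr\Gamma=mR$. Next, $\tr\Gamma^{2}$ counts the tuples $(p,p',\ell,\ell')$ such that the designated paths $p$ and $p'$ meet in layer $\ell$ and in layer $\ell'$.

Let $a$ and $a'$ be the directions of $p$ and $p'$ in such a tuple. The two paths have the same displacement between these layers. The absolute difference of the first coordinates of their displacements is the number of pairs $(j,u)$ with $u\in\Theta_{j}$ that satisfy (\ref{eq:sep}). Thus $(a,a',\ell,\ell')$ is unseparated.

Given this quadruple, there are $m/R$ choices of $p$. There is then at most one choice of $p'$, because a designated path is determined by its direction and one of its vertices. By Lemma \ref{lma:thresh},
\begin{equation}
\tr\Gamma^{2}\leq18R^{3}\cdot\frac{m}{R}=18mR^{2}.
\end{equation}

Let $m'$ be the number of eigenvalues of $\Gamma$ that are at least $R/2$. The other eigenvalues sum to at most $mR/2$, so these $m'$ sum to at least $mR/2$. The Cauchy--Schwarz inequality gives $(mR/2)^{2}\leq m'\cdot18mR^{2}$, i.e., $m'\geq m/72$.

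\section{Proof of Proposition \ref{prop:rates}}
We show that the set of $\bm{f}\in[0,1]^{m}$ for which (\ref{eq:rates}) fails for some admissible $\bm{k}$ has volume less than one.

Put $\eta=\gamma\sqrt{R}/10$, so that $\gamma m\sqrt{R}=\eta n$. Suppose that $\|A(\bm{f}-\bm{k})\|_{1}\leq\eta n$. Rounding each coordinate of $A(\bm{f}-\bm{k})/\eta$ toward zero gives $\bm{z}\in\mathbb{Z}^{n}$ with $\|\bm{z}\|_{1}\leq n$ and
\begin{equation}
\|A(\bm{f}-\bm{k})/\eta-\bm{z}\|_{2}^{2}\leq n.
\label{eq:ball}
\end{equation}
There are $\binom{2m}{m}\leq4^{m}$ possible vectors $\bm{k}$, and at most $2^{n}\binom{2n}{n}\leq8^{n}$ possible vectors $\bm{z}$.

Fix $\bm{k}$ and $\bm{z}$, and define
\begin{equation}
\psi(\bm{f})\triangleq\|\bm{f}\|_{2}^{2}+\|A(\bm{f}-\bm{k})/\eta-\bm{z}\|_{2}^{2}.
\end{equation}
Every $\bm{f}\in[0,1]^{m}$ that satisfies (\ref{eq:ball}) has $\psi(\bm{f})\leq m+n=11m$. The function $\psi$ is a nonnegative quadratic, and its second-order part has the matrix $I+A^{\top}A/\eta^{2}$. Completing the square, we find that the volume of the set of such $\bm{f}$ is at most
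\begin{equation}
e^{11\pi m}\!\int_{\mathbb{R}^{m}}\!e^{-\pi\psi(\bm{f})}d\bm{f}
\leq\frac{e^{11\pi m}}{\sqrt{\det(I+A^{\top}A/\eta^{2})}}.
\end{equation}

All eigenvalues of $I+A^{\top}A/\eta^{2}$ are at least one. By Proposition \ref{prop:graph}, at least $m/72$ of them are at least $R/(2\eta^{2})=50/\gamma^{2}$. The square root of the determinant is therefore at least $\gamma^{-m/72}$.

Summing over $\bm{k}$ and $\bm{z}$ and using $n=10m$, the total volume is at most
\begin{equation}
\left(4\cdot8^{10}\cdot e^{11\pi}\cdot\gamma^{1/72}\right)^{m}.
\end{equation}
This is less than one when $\gamma$ is a sufficiently small absolute constant.

\section{Proof of Proposition \ref{prop:half}}
\emph{Run lengths.} If all cycles have at most $r$ inputs, so do all runs. Otherwise, $hr\geq M\lambda$. A run with more than $r$ inputs contains $r$ distinct non-hub inputs that are consecutive on a cycle of $\rho^{\tau}$. There are at most $M$ sets of $r$ consecutive inputs per step, and each avoids the hubs with probability at most $(1-h/M)^{r}\leq e^{-\lambda}$. Hence all runs have at most $r$ inputs, except with probability at most $UMe^{-\lambda}$.

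Condition on a hub set with this property. The sequence of vectors $\bm{v}_{\sigma}$ is now fixed. The signs do not depend on the buffer, so we may regard the signing rule as being run on the whole sequence.

\emph{Balance.} For $k\leq U$, let
\begin{equation}
\Delta^{k}\triangleq\sum_{\tau\leq k}\left(Z^{\tau}-\bar{\Pi}^{\tau}\right),\qquad\bm{d}^{k}\triangleq\Delta^{k}\bm{1}.
\end{equation}
By (\ref{eq:vec}) and (\ref{eq:splice}), the signed prefix sum at the end of step $k$ is $(\Delta^{k}/\sqrt{r},\,\bm{d}^{k})$. Applying (\ref{eq:tail}) with $x=\lambda$ to each of its first $M^{2}$ coordinates gives
\begin{equation}
\|\Delta^{k}\|_{\infty}\leq10\sqrt{r\lambda},
\label{eq:entry}
\end{equation}
except with probability at most $2M^{2}e^{-\lambda}$.

By (\ref{eq:tele}), $\bm{d}^{k}$ vanishes outside the hubs. Thus $\|\bm{d}^{k}\|_{1}$ is the largest inner product of $\bm{d}^{k}$ with one of the $2^{h}$ sign vectors on the hubs. Applying (\ref{eq:tail}) with $x=h+\lambda$ to each of these gives
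\begin{equation}
\|\bm{d}^{k}\|_{1}\leq10\sqrt{h(h+\lambda)}\leq b,
\label{eq:imb}
\end{equation}
except with probability at most $2^{h+1}e^{-h-\lambda}\leq2e^{-\lambda}$.

Over all steps, the total failure probability is at most $U(M+2M^{2}+2)e^{-\lambda}\leq5UM^{2}e^{-\lambda}$. Assume from now on that (\ref{eq:entry}) and (\ref{eq:imb}) hold for all $k$.

\emph{No underflow.} Suppose that steps $1,\dots,k-1$ did not abort. Then $B^{k-1}+Z^{k}$ is a nonnegative integer matrix. Its columns sum to $b+1$, and its $i$th row sums to $b+1+d^{k}_{i}$. Let $\mathcal{X}$ be a set of rows, and let $\mathcal{Y}$ be the set of columns that have a positive entry in one of these rows. By (\ref{eq:imb}),
\begin{equation}
(b+1)|\mathcal{Y}|\geq\sum_{i\in\mathcal{X}}\left(b+1+d^{k}_{i}\right)\geq(b+1)|\mathcal{X}|-b.
\end{equation}
Since both cardinalities are integers, $|\mathcal{Y}|\geq|\mathcal{X}|$. By Hall's theorem, there is a permutation matrix $S^{k}\leq B^{k-1}+Z^{k}$. By induction, the procedure never aborts.

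\emph{Error.} The matrices $B^{0}$ and $B^{k}$ are nonnegative and have column sums $b$, so $\|B^{k}-B^{0}\|_{\infty}\leq b$. Finally,
\begin{equation}
\sum_{\tau\leq k}\left(S^{\tau}-\bar{\Pi}^{\tau}\right)=\Delta^{k}-\left(B^{k}-B^{0}\right),
\end{equation}
and (\ref{eq:half}) follows from (\ref{eq:entry}).

\end{document}
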